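\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\par\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ {\it #1}\ }

\begin{document}
\title{\bf Conservation Laws and the Regularity of Measurable
$\mathbf{1/2}$-Harmonic Maps into Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
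\maketitle

\begin{abstract}
Da Lio and Rivi\`ere proved that the solutions
$u\in\dot H^{1/2}(\R,S^{m-1})$ of $u\wedge\Delta^{1/2}u=0$ are smooth.
We drop the finite energy assumption and characterize the regular points of
all measurable solutions in terms of the harmonic extension $U$. A point is
regular if and only if $\liminf|U|^2>1/6$ there, and if and only if the
projection of $U$ onto some $2$-plane stays away from the origin. For the
circle this reduces to $\liminf|U|>0$. We show that the latter criterion is
false for every higher dimensional sphere. We also prove that measurable
solutions of small mean oscillation are smooth in every dimension, for every
order $s\le1/2$, and for homogeneous targets.
\end{abstract}

{\small\noindent{\bf Key words.} Fractional harmonic maps, very weak
solutions, conservation laws, commutators, inner functions.\par
\noindent{\bf MSC 2020.} 58E20, 35R11, 35B65, 30J05.}
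\tableofcontents

\section{Introduction}

Much of the regularity theory of conformally invariant variational problems
rests on conservation laws. The model case is that of harmonic maps from a
planar domain into the sphere $S^{m-1}\subset\R^m$, $m\ge2$. Their equation
$-\Delta u=u|\nabla u|^2$ is equivalent to
\begin{equation}\label{shatah}
\operatorname{div}(u\wedge\nabla u)=0
\end{equation}
(Shatah \cite{Sha}), and H\'elein deduced from (\ref{shatah}) that all
$W^{1,2}$ solutions are smooth, see \cite{Hel}. Equation (\ref{shatah}) keeps
a meaning below the energy space. There it has singular solutions, and
regularity is known under smallness conditions on the gradient, by the work of
Almeida \cite{Alm} and Moser \cite{Mos}; see also \cite{DML}.

The corresponding Lagrangian on the line is
\[
L(u)=\int_\R|\Delta^{1/4}u|^2\,dx ,
\]
where $\Delta^s$ stands for the multiplier $|\xi|^{2s}$. Its critical points
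in $\dot H^{1/2}(\R,S^{m-1})$, the weak $1/2$-harmonic maps, are the solutions
in this space of
\begin{equation}\label{wedge}
u\wedge\Delta^{1/2}u=0 .
\end{equation}
Da Lio and Rivi\`ere obtained the following result from their estimates for
three-term commutators.

\begin{Theorem}\label{thDR}{\rm\cite{DR1}}
Every solution $u\in\dot H^{1/2}(\R,S^{m-1})$ of (\ref{wedge}) is $C^\infty$.
\end{Theorem}

They went on to treat arbitrary closed targets \cite{DR2}. Other proofs of
Theorem \ref{thDR} were found by Millot and Sire \cite{MS}, through a free
boundary problem, and by Mazowiecka and Schikorra \cite{MaS}, through a
nonlocal form of (\ref{shatah}). There are extensions to non-quadratic
energies \cite{Sch}. In higher dimensions there are small energy theorems for
stationary maps \cite{MS,MPS}, and for maps whose rescaled energy is small on
all balls \cite{KNS}. In all these results the map has finite energy.

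Here we study (\ref{wedge}) for maps which are only measurable. This is
possible because, for a test function $\phi$, one has formally
\[
\int\phi\,(u_i\Delta^{1/2}u_j-u_j\Delta^{1/2}u_i)\,dx
=\int u_j\,[\Delta^{1/2},\phi]\,u_i\,dx ,
\]
and the commutator $[\Delta^{1/2},\phi]$ has order zero.

\begin{Definition}\label{def1}
Let $I\subseteq\R$ be an open interval. A measurable map
$u\colon\R\to S^{m-1}$ is a very weak $1/2$-harmonic map in $I$ if for every
$\phi\in C_0^\infty(I)$
\[
\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}
u(x)\wedge u(y)\,\frac{\phi(x)-\phi(y)}{|x-y|^2}\,dx\,dy=0 .
\]
\end{Definition}

For maps of finite energy this is the usual notion (Proposition
\ref{weak}). But the class is much larger. It contains every measurable map
with values in a pair of antipodal points, and the boundary values of every
inner function of the half plane (see Section \ref{secstream}). So the problem
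is to tell the regular points from the singular ones.

Let $U$ be the Poisson extension of $u$ to $\R^2_+=\{z=(x,t):t>0\}$. If
$\mu_z$ denotes the harmonic measure seen from $z$, then
\[
1-|U(z)|^2=\int_\R|u-U(z)|^2\,d\mu_z .
\]
This variance measures the oscillation of $u$ around $x$ at scale $t$, and it
is at most $1$ for any map into the sphere. Our main result says that a
singularity can occur only where its upper limit is at least $5/6$.

\begin{Theorem}\label{main}
Let $u\colon\R\to S^{m-1}$ be a very weak $1/2$-harmonic map in $I$ and let
$x_0\in I$. The following are equivalent.
\begin{itemize}
\item[i)] $u$ is $C^\infty$ in a neighborhood of $x_0$.
\item[ii)] $\liminf_{z\to(x_0,0)}|U(z)|^2>1/6$.
\item[iii)] $\liminf_{z\to(x_0,0)}|\pi U(z)|>0$ for the orthogonal projection
$\pi$ onto some $2$-dimensional subspace of $\R^m$.
\end{itemize}
\end{Theorem}

Thus at a singular point the cluster set of $U$ meets every linear subspace
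of codimension two. For $m=2$ a point is singular exactly when
$\liminf|U|=0$. This extends to all very weak solutions a classical
property of inner functions \cite[Chapter II]{Gar}. One would like to have the
same statement for every $m$. It turns out to be false.

\begin{Theorem}\label{counter}
There is a very weak $1/2$-harmonic map $u\colon\R\to S^2$ in $\R$ such that
$\inf_{\R^2_+}|U|>0$ and no representative of $u$ has a point of continuity.
\end{Theorem}

Hence, for each $m\ge3$, the dimension $2$ in iii) cannot be raised to $3$,
and the constant in ii) cannot be lowered to $0$. The best constant in ii) is
$0$ for $m=2$ and lies in $(0,1/6]$ for $m\ge3$. We do not determine its value
in the second case.

The proof of Theorem \ref{main} uses an $\varepsilon$-regularity theorem which
holds much more generally. By a {\it homogeneous target} we mean an orbit
$\cN\subset\R^m$ of a closed subgroup of $O(m)$. Very weak $s$-harmonic maps
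into $\cN$ are defined in Section \ref{secnot} by means of the symmetries of
$\cN$; targets without symmetries are not considered in this paper. For a ball
$B$ we write $u_B$ for the mean of $u$ on $B$ and
$\osc(u,B)=|B|^{-1}\int_B|u-u_B|\,dx$.

\begin{Theorem}\label{eps}
Let $n\ge1$, $0<s\le1/2$, and let $\cN$ be a homogeneous target. There is
$\varepsilon_0=\varepsilon_0(n,s,\cN)>0$ with the following property. If a
measurable map $u\colon\R^n\to\cN$ is very weak $s$-harmonic in an open set
$\Omega$, and $\osc(u,B)\le\varepsilon_0$ for all balls $B\subset\Omega$, then
$u\in C^\infty(\Omega)$. In particular a very weak $s$-harmonic map is smooth
if and only if it is locally of vanishing mean oscillation.
\end{Theorem}

No differentiability and no stationarity are assumed. We record two
consequences on the line. Theorem \ref{thDR} is the case $\sigma=1/2$, $p=2$
of the first.

\begin{Corollary}\label{cor}
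A very weak $1/2$-harmonic map $u\colon\R\to S^{m-1}$ in $I$ is smooth in $I$
under either of the following conditions:
\begin{itemize}
\item[a)] $u\in W^{\sigma,p}_{loc}(I)$ with $0<\sigma<1\le p<\infty$ and
$\sigma p\ge1$;
\item[b)] $u\cdot e\ge\delta$ a.e.\ in $I$, for some unit vector $e$ and some
$\delta>0$.
\end{itemize}
The first statement fails whenever $\sigma p<1$, and the second fails for
$\delta=0$.
\end{Corollary}

For classical harmonic maps, the hemisphere condition goes back to
Hildebrandt, Kaul and Widman \cite{HKW}. The role of codimension two subspheres
was recognized by Solomon \cite{Sol}; see also \cite{JXY}.

Let us describe the proofs. For Theorem \ref{eps} we subtract a constant from
$u$ in the conservation law, as Chang, Wang and Yang \cite{CWY} do for
harmonic maps. The quadratic remainder is bounded by a commutator estimate
which puts all derivatives on the test function. Theorem \ref{main} is not
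perturbative. The field $U\wedge\nabla U$ is divergence free, and
(\ref{wedge}) says that its stream function $\Psi$ vanishes on the boundary.
We prove a differential inequality for $|\Psi|$, which is a weighted and
refined form of the maximum principle for surfaces of constant mean curvature
\cite{Hei}. Starting from the bound $|\Psi|\le(1-|U|^2)/2+o(1)$, we then push
$|\Psi|$ down to zero along a family of barriers. For Theorem \ref{counter} we
solve a free boundary problem on a sphere with six small holes and pass to the
universal cover. As in Traizet's constructions of minimal surfaces \cite{Tra},
the solution comes from a balanced configuration by the implicit function
theorem.

\medskip
The plan is the following.
\begin{itemize}
\item[-] Section \ref{secnot} collects the linear estimates we need and
defines very weak solutions in general.
\item[-] Section \ref{seceps} contains the proof of Theorem \ref{eps}.
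\item[-] Section \ref{secstream} is devoted to the stream function.
\item[-] Section \ref{secmain} contains the proofs of Theorem \ref{main} and
Corollary \ref{cor}.
\item[-] Section \ref{seccounter} contains the proof of Theorem \ref{counter}.
\end{itemize}

\section{Notations and Definitions}\label{secnot}

Throughout, $0<s\le1/2$ and $K(h)=\gamma_{n,s}|h|^{-n-2s}$ is the kernel for
which
\[
\Delta^sf(x)={\rm p.v.}\int_{\R^n}(f(x)-f(y))K(x-y)\,dy .
\]
The symbol $\Delta$ without exponent is the ordinary Laplacian. Balls centered
at the origin are denoted $B_r$, and $\cC^\beta=B^\beta_{\infty,\infty}$,
$\beta>0$, are the H\"older--Zygmund spaces. We set
\[
\|f\|_{*}=\int_{\R^n}\frac{|f(x)|}{(1+|x|)^{n+2s}}\,dx,\qquad
\|f\|_X=\|f\|_{L^4(B_2)}+\|f\|_* .
\]
We use two standard facts of interior regularity (see \cite{Sil}, and
\cite[Chapter 13]{Tay} for the spaces $\cC^\beta$).
\begin{itemize}
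\item[(R1)] If $\|w\|_*<\infty$ and $\Delta^sw=0$ in $\mathcal D'(B_1)$, then
$w$ is smooth in $B_1$ and $\|\nabla w\|_{L^\infty(B_{1/2})}\le C\|w\|_*$.
\item[(R2)] If $w\in L^\infty(\R^n)$ and
$\Delta^sw\in\cC^\beta_{loc}(\Omega)$, then
$w\in\cC^{\beta+2s}_{loc}(\Omega)$.
\end{itemize}
For $\phi\in C_0^\infty(\R^n)$ the commutator of $\Delta^s$ and $\phi$ is
\[
[\Delta^s,\phi]f(x)=\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}
(\phi(x)-\phi(y))f(y)K(x-y)\,dy .
\]
If $f\in L^4(\R^n)$, the limit exists in $L^{4/3}_{loc}$ and
\begin{equation}\label{calderon}
\|[\Delta^s,\phi]f\|_{L^{4/3}}\le C\|\Delta^s\phi\|_{L^2}\|f\|_{L^4}.
\end{equation}
For $s=1/2$ this is Calder\'on's commutator theorem \cite{Cal}, since
$\|\Delta^{1/2}\phi\|_{L^2}=\|\nabla\phi\|_{L^2}$. For $s<1/2$ the integral
converges absolutely, and (\ref{calderon}) follows from the fractional Leibniz
rule
\[
\|\Delta^s(\phi f)-\phi\Delta^sf-f\Delta^s\phi\|_{L^{4/3}}\le
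C\|\Delta^s\phi\|_{L^2}\|f\|_{L^4}
\]
of Kenig, Ponce and Vega \cite{KPV}; see \cite{Li} for all dimensions.

For $f,g\in L^\infty(\R^n)$, scalar or vector valued, we define
\[
\cB_\phi(f,g)=\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}
(\phi(x)-\phi(y))\,f(y)\cdot g(x)\,K(x-y)\,dx\,dy .
\]
The limit exists by Lemma \ref{bilinear} below. Exchanging $x$ and $y$ shows
that $\cB_\phi$ is antisymmetric, and that
\begin{equation}\label{smoothB}
\cB_\phi(f,g)=\int\phi\,(f\cdot\Delta^sg-g\cdot\Delta^sf)\,dx
\end{equation}
if $f$ and $g$ have bounded derivatives up to order two. If $c$ is constant,
then $\cB_\phi(c,g)=\int c\cdot g\,\Delta^s\phi\,dx$.

Let $\cN$ be an orbit of a closed subgroup of $O(m)$ with Lie algebra
$\mathfrak g$. It is a compact smooth submanifold, and
$T_a\cN=\{Aa:A\in\mathfrak g\}$. Let $P(a)$ and $P^\perp(a)$ be the orthogonal
projections onto the tangent and normal spaces, and let $(A_\ell)$ be a basis
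of $\mathfrak g$. Since the vectors $A_\ell a$ span $T_a\cN$ for each $a$,
there are smooth maps $Y_\ell\colon\cN\to\R^m$ such that
\begin{equation}\label{frame}
P(a)\eta=\sum_\ell(Y_\ell(a)\cdot\eta)\,A_\ell a
=\sum_\ell(A_\ell a\cdot\eta)\,Y_\ell(a).
\end{equation}
The second formula is the transpose of the first. Taylor's formula for a
smooth extension of the nearest point projection gives
\begin{equation}\label{taylor}
P^\perp(a)(b-a)=S(a,b)[b-a,b-a],\qquad a,b\in\cN,
\end{equation}
with a bilinear map $S(a,b)$ which depends smoothly on $(a,b)$.

\begin{Definition}
A measurable map $u\colon\R^n\to\cN$ is very weak $s$-harmonic in $\Omega$ if
$\cB_\phi(u,Au)=0$ for all $\phi\in C_0^\infty(\Omega)$ and all
$A\in\mathfrak g$.
\end{Definition}

For the sphere we take the group $O(m)$. The condition then reads
$\cB_\phi(u_i,u_j)=0$ for all $i,j$, in agreement with Definition \ref{def1}.
Let
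\[
\cE(u,\eta)=\frac12\iint(u(x)-u(y))\cdot(\eta(x)-\eta(y))K(x-y)\,dx\,dy .
\]

\begin{Proposition}\label{weak}
A map $u\colon\R^n\to\cN$ in $H^s_{loc}(\Omega)$ is very weak $s$-harmonic in
$\Omega$ if and only if it satisfies the Euler--Lagrange equation
$\cE(u,P(u)\eta)=0$ for all $\eta\in C_0^\infty(\Omega,\R^m)$.
\end{Proposition}

\pf{Proposition \ref{weak}} As $A$ is antisymmetric,
\[
(u(x)-u(y))\cdot(\phi(x)Au(x)-\phi(y)Au(y))
=-(\phi(x)-\phi(y))\,u(y)\cdot Au(x).
\]
Hence $\cB_\phi(u,Au)=-2\cE(u,\phi Au)$. Since $H^s\cap L^\infty$ is an
algebra, each of the conditions $\cE(u,\phi Au)=0$ and $\cE(u,P(u)\eta)=0$
extends, by mollification and weak convergence, to test functions in
$H^s\cap L^\infty$ with compact support in $\Omega$. The first then implies
the second by (\ref{frame}). The second implies the first by the choice
$\eta=\phi Au$.\eop

\section{Commutator Estimates and Oscillation Decrease: Proof of Theorem
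\ref{eps}}\label{seceps}

\begin{Lemma}\label{bilinear}
For $\phi\in C_0^\infty(B_1)$ and bounded $f,g$, the limit $\cB_\phi(f,g)$
exists and
\[
|\cB_\phi(f,g)|\le C\|\Delta^s\phi\|_{L^2}\|f\|_X\|g\|_X .
\]
In particular, for any $\phi\in C_0^\infty(\R^n)$, the form $\cB_\phi$ is well
defined and is continuous under bounded a.e.\ convergence of its arguments.
\end{Lemma}

\pf{Lemma \ref{bilinear}} The integral over $B_2\times B_2$ is handled by
(\ref{calderon}) and H\"older's inequality. Elsewhere the integrand vanishes
unless one variable is in $B_1$ and the other is outside $B_2$. This part
converges absolutely and is at most
\[
C\|\phi\|_{L^2}\big(\|g\|_{L^2(B_1)}\|f\|_*+\|f\|_{L^2(B_1)}\|g\|_*\big).
\]
We conclude by the Poincar\'e inequality
$\|\phi\|_{L^2}\le C\|\Delta^s\phi\|_{L^2}$. The last assertion follows by
scaling and dominated convergence.\eop

\begin{Lemma}\label{decay}
Let $u\colon\R^n\to\cN$ be very weak $s$-harmonic in $B_1$ and set
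$E=\|u-u_{B_1}\|_X$. Then, with $C=C(n,s,\cN)$,
\[
\osc(u,B_\theta)\le C\theta E+C\theta^{-n/2}E^2\qquad
\mbox{for }0<\theta\le1/2 .
\]
\end{Lemma}

\pf{Lemma \ref{decay}} Let $c\in\cN$ be a point nearest to $u_{B_1}$ and let
$v=u-c$. Since $|c-u_{B_1}|\le\osc(u,B_1)$, we have $\|v\|_X\le CE$. Moreover
$E\le C$, because $\cN$ is compact.

\step{Estimate of $P^\perp(c)v$.} By (\ref{taylor}),
$\|P^\perp(c)v\|_{L^2(B_1)}\le CE^2$. So the mean oscillation of this function
on $B_\theta$ is at most $C\theta^{-n/2}E^2$.

\step{Estimate of $P(c)v$.} By (\ref{frame}) it is enough to consider
$w=Ac\cdot v$, where $A$ is one of the $A_\ell$. Expanding
$\cB_\phi(c+v,Ac+Av)=0$ we find
\[
2\int w\,\Delta^s\phi\,dx=\cB_\phi(v,Av),\qquad\phi\in C_0^\infty(B_1).
\]
By Lemma \ref{bilinear} the right-hand side is bounded by
$CE^2\|\Delta^s\phi\|_{L^2}$. The Riesz representation theorem gives
$w_1\in L^2(\R^n)$ with $\|w_1\|_{L^2}\le CE^2$ and
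$\int(w-w_1)\Delta^s\phi\,dx=0$ for all such $\phi$. By (R1),
$|\nabla(w-w_1)|\le C(E+E^2)\le CE$ in $B_{1/2}$. Hence
$\osc(w,B_\theta)\le C\theta E+C\theta^{-n/2}E^2$.\eop

\pf{Theorem \ref{eps}}
\step{H\"older continuity.} Let $y$ vary in a compact subset of $\Omega$ and
set
\[
M(r)=\sup_{B\subset B_r(y)}\osc(u,B),\qquad
T(r)=\sum_{k\ge0}2^{-2sk}M(2^kr).
\]
Both functions are bounded and nondecreasing. There is $r_0>0$, independent of
$y$, such that $B_{r_0}(y)\subset\Omega$ and $T(r_0)\le C\varepsilon_0$.

Let $r\le r_0$, $\theta\le1/8$ and $B_\varrho(x)\subset B_{\theta r}(y)$. Put
$R=\varrho/(4\theta)\le r/4$, so that $B_{2^kR}(x)\subset B_{2^kr}(y)$ for all
$k\ge0$. We apply Lemma \ref{decay} to $u(x+R\,\cdot)$, with $4\theta$ in
place of $\theta$. The John--Nirenberg inequality and a dyadic decomposition of
$\|\cdot\|_*$ give
\[
E\le CM(4r)+C\sum_{k\ge0}2^{-2sk}\sum_{j=0}^kM(2^jr)\le CT(r).
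\]
Consequently
\[
M(\theta r)\le C(\theta+\theta^{-n/2}\varepsilon_0)T(r).
\]
This inequality is trivially true for $1/8<\theta\le1$ as well. Now take
$\theta=2^{-N}$. As $2s\le1$, we obtain
\[
T(\theta r)=\sum_{k=0}^{N-1}2^{-2sk}M(2^{k-N}r)+\theta^{2s}T(r)
\le C(N\theta^{2s}+\theta^{-n/2}\varepsilon_0)T(r).
\]
We fix first $N$ and then $\varepsilon_0$ so that the last factor in front of
$T(r)$ is at most $\theta^{3s/2}$. Iteration yields
$T(r)\le C(r/r_0)^{3s/2}$. By Campanato's theorem
$u\in\cC^{3s/2}_{loc}(\Omega)$.

\step{Higher regularity.} We now know that $u\in H^s_{loc}(\Omega)$, so
Proposition \ref{weak} gives $\cE(u,\eta)=\cE(u,P^\perp(u)\eta)$. This means
that $\Delta^su=\lambda$ in $\mathcal D'(\Omega)$, where
\[
\lambda(x)=-\int P^\perp(u(x))\,\delta_hu(x)\,K(h)\,dh,\qquad
\delta_hu=u(\cdot+h)-u .
\]
The integral converges absolutely by (\ref{taylor}). Suppose that
$u\in\cC^\beta_{loc}$ with $\beta\ge3s/2$. Locally, and for small $h$, we have
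$\|\delta_hu\|_{L^\infty}\le C|h|^{3s/2}$ and
$\|\delta_hu\|_{\cC^{\beta-s}}\le C|h|^s$. From (\ref{taylor}) and the product
estimate
$\|fg\|_{\cC^\gamma}\le C(\|f\|_{L^\infty}\|g\|_{\cC^\gamma}
+\|f\|_{\cC^\gamma}\|g\|_{L^\infty})$ we get, again locally,
\[
\|P^\perp(u)\delta_hu\|_{\cC^{\beta-s}}\le C|h|^{5s/2}.
\]
This is integrable against $K$ near $h=0$. Using a smooth cut-off, write
$K=K_0+K_1$ with $K_0$ supported near $0$ and $K_1$ smooth. The contribution of
$K_0$ to $\lambda$ is locally in $\cC^{\beta-s}$. That of $K_1$ is
$P^\perp(u)(u\int K_1-K_1*u)$, which is in $\cC^\beta_{loc}$. By (R2),
$u\in\cC^{\beta+s}_{loc}$, and by induction $u$ is smooth.\eop

\section{Boundary Properties of the Stream Function}\label{secstream}

From now on $n=1$ and $s=1/2$. We denote by $B_r^+$ the upper half disc of
radius $r$ centered at $(x_0,0)$. The space $\bigwedge_2(\R^m)$ carries the
scalar product for which the $e_i\wedge e_j$, $i<j$, are orthonormal.

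If $V\colon\R^2_+\to\R^m$ is harmonic, then
$\operatorname{div}(V\wedge\nabla V)=0$. A {\it stream function} of $V$ is a
map $\Psi\colon\R^2_+\to\bigwedge_2(\R^m)$ with
\begin{equation}\label{stream}
\partial_x\Psi=-V\wedge\partial_tV,\qquad\partial_t\Psi=V\wedge\partial_xV .
\end{equation}
It exists and is unique up to a constant. We say that a function $f$ on
$\R^2_+$ {\it vanishes on} an interval $I$ if it is bounded near each point of
$I\times\{0\}$ and $\lim_{t\to0}f(x,t)=0$ for a.e.\ $x\in I$.

\begin{Proposition}\label{psi}
A measurable map $u\colon\R\to S^{m-1}$ is very weak $1/2$-harmonic in $I$ if
and only if $U$ has a stream function $\Psi$ which vanishes on $I$. In that
case, near each point of $I\times\{0\}$,
\begin{equation}\label{firstbound}
|\Psi|\le\tfrac12(1-|U|^2)+Ct .
\end{equation}
\end{Proposition}

\pf{Proposition \ref{psi}} Let $\Psi$ be any stream function of $U$. Since
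$\partial_tU=-\Delta^{1/2}U(\cdot,t)$, formula (\ref{smoothB}) and Lemma
\ref{bilinear} give
\[
\int\phi(x)\,\partial_x\Psi_{ij}(x,t)\,dx
=\cB_\phi(U_i(\cdot,t),U_j(\cdot,t))\longrightarrow\cB_\phi(u_i,u_j)
\qquad\mbox{as }t\to0 .
\]
So $u$ is a very weak solution if and only if $\partial_x\Psi(\cdot,t)\to0$ in
$\mathcal D'(I)$. This certainly holds if $\Psi$ vanishes on $I$.

Conversely, let $u$ be a very weak solution. We have
$-\Delta\Psi=2\,\partial_xU\wedge\partial_tU$, and therefore
\[
|\Delta\Psi|\le|\nabla U|^2=-\Delta\,\tfrac12(1-|U|^2).
\]
A nonnegative superharmonic function dominates the Green potential of its
Riesz measure. Hence the Green potential $\Psi_0$ of $-\Delta\Psi$ in $\R^2_+$
is well defined, and $|\Psi_0|\le\frac12(1-|U|^2)$. In particular $\Psi_0$
vanishes on $\R$.

The map $H=\Psi-\Psi_0$ is harmonic, and $\partial_xH(\cdot,t)\to0$ in
$\mathcal D'(I)$. The extension of $\partial_xH$ which is odd in $t$ is a
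distribution on $I\times\R$. Its mollifications in $x$ are continuous and
vanish at $t=0$, so they are harmonic by the Schwarz reflection principle. By
Weyl's lemma the extension is itself a smooth harmonic map. It follows that $H$
is smooth up to $I\times\{0\}$ and constant there. After subtracting this
constant from $\Psi$ we get (\ref{firstbound}), and $\Psi$ vanishes on $I$.\eop

For instance, if $m=2$ and $U$ is holomorphic, then $\frac12(1-|U|^2)$ is a
stream function. So inner functions are very weak solutions.

In the next lemma $V$ is harmonic, $\Psi$ is a stream function of $V$, and
where $V\neq0$ we set
\[
\rho=|V|,\qquad\omega=V/\rho,\qquad\psi=|\Psi|,\qquad
\cL f=\operatorname{div}(\rho^{-2}\nabla f).
\]
From $\Delta V=0$ and (\ref{stream}) we obtain
\begin{equation}\label{polar}
\Delta\rho=\rho|\nabla\omega|^2,\qquad|\nabla\Psi|=\rho^2|\nabla\omega|,\qquad
\cL\Psi=-2\,\partial_x\omega\wedge\partial_t\omega .
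\end{equation}

\begin{Lemma}\label{diffineq}
On the set where $\rho>0$ and $\psi>0$, the quantity
$D=|\nabla\omega|^2-\rho^{-4}|\nabla\psi|^2$ is nonnegative and
\[
\cL\psi\ge\Big(\frac{\rho^2}{\psi}-1\Big)D .
\]
If $m=2$, then $\cL\psi=0$ on this set.
\end{Lemma}

\pf{Lemma \ref{diffineq}} Let $\xi=\Psi/\psi$. By (\ref{polar}),
$\rho^4D=|\nabla\Psi|^2-|\nabla\psi|^2\ge0$ and
\[
\cL\psi=\rho^{-2}\nabla\xi\cdot\nabla\Psi+\xi\cdot\cL\Psi
=\frac{\rho^2}{\psi}D-2\,\xi\cdot(\partial_x\omega\wedge\partial_t\omega).
\]
If $m=2$ both terms are zero. Let $m\ge3$ and fix a point. A rotation of the
coordinates $(x,t)$ changes neither $D$ nor
$\partial_x\omega\wedge\partial_t\omega$. We may thus assume that
$\omega=f_0$, $\partial_x\omega=af_1$, $\partial_t\omega=bf_2$, with
$f_0,f_1,f_2$ orthonormal. The numbers $\xi_{ij}=\xi\cdot(f_i\wedge f_j)$
satisfy $\xi_{01}^2+\xi_{02}^2+\xi_{12}^2\le1$. Hence
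\[
D=a^2(1-\xi_{01}^2)+b^2(1-\xi_{02}^2)
\ge2|ab|\sqrt{1-\xi_{01}^2-\xi_{02}^2}\ge2|ab\,\xi_{12}| .
\]
The last expression is $2|\xi\cdot(\partial_x\omega\wedge\partial_t\omega)|$.
\eop

We have no energy bound, and boundary values are attained only almost
everywhere. The following maximum principle is adapted to this situation.

\begin{Lemma}\label{maxprin}
Let $\rho\colon B_r^+\to[0,1]$ be smooth and subharmonic. Let $f\ge0$ be
bounded and continuous in $B_r^+$, with $\lim_{t\to0}f(x,t)=0$ for a.e.\
$x\in(x_0-r,x_0+r)$. Suppose that on $\{f>0\}$ the function $f$ is smooth and
\[
\Delta f\ge-k|\nabla\rho||\nabla f|
\]
for a constant $k\ge0$. Then $f\le Ct^\alpha$ in $B^+_{r/4}$, for some $C$ and
some $\alpha=\alpha(k)\in(0,1)$.
\end{Lemma}

\pf{Lemma \ref{maxprin}} Choose $g$ with $g'(\rho)=e^{(k+3)(\rho-1)}$, and let
$q=2+k^2e^{k+3}$ and $F=(fe^{g(\rho)})^q$. On $\{f>0\}$ put $Z=\nabla f/f$ and
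$Y=Z+g'\nabla\rho$. Since $\Delta\rho\ge0$,
\[
\frac{\Delta F}{qF}\ge q|Y|^2-|Z|^2-k|Z||\nabla\rho|+(k+3)g'|\nabla\rho|^2 .
\]
Using $|Z|\le|Y|+g'|\nabla\rho|$ and $e^{-k-3}\le g'\le1$ we have
\[
|Z|^2\le2|Y|^2+2g'|\nabla\rho|^2,\qquad
k|Z||\nabla\rho|\le k^2e^{k+3}|Y|^2+(k+1)g'|\nabla\rho|^2 .
\]
So $\Delta F\ge0$ on $\{F>0\}$, and $F$ is a bounded subharmonic function in
$B_r^+$.

Let $\nu$ be the harmonic measure of the semicircle in $B^+_{r/2}$. For
$0<\tau<r/2$ and $z=(x,t)\in B^+_{r/2}$, the maximum principle gives
\[
F(x,t+\tau)\le\int_{|y-x_0|<r/2}F(y,\tau)\,d\mu_z(y)+\|F\|_{L^\infty}\,\nu(z).
\]
As $\tau\to0$ the integral tends to zero by dominated convergence. Since
$\nu\le Ct$ in $B^+_{r/4}$, the lemma follows with $\alpha=1/q$.\eop

\begin{Lemma}\label{direction}
Let $V$ be harmonic in $\R^2_+$ with $|V|\le1$, and let $\Psi$ be a stream
function of $V$ which vanishes on an open interval containing $x_0$. Suppose
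that in some $B_r^+$ we have $\rho\ge\delta>0$, and $\cL\psi\ge0$ wherever
$\psi>0$. Then $\omega$ is H\"older continuous up to the boundary in a smaller
half disc.
\end{Lemma}

\pf{Lemma \ref{direction}} By (\ref{polar}) the function $\rho$ is
subharmonic, and $\cL\psi\ge0$ gives
$\Delta\psi\ge-2\delta^{-1}|\nabla\rho||\nabla\psi|$. By Lemma \ref{maxprin},
$|\Psi|\le Ct^\alpha$ near $(x_0,0)$. The interior estimates for the bounded
harmonic map $V$ and (\ref{stream}) give $|\nabla^2\Psi|\le Ct^{-2}$. Taylor's
formula on discs of radius $\frac12t^{1+\alpha/2}$ then yields
$|\nabla\Psi|\le Ct^{\alpha/2-1}$ near $(x_0,0)$. By (\ref{polar}) the same
bound holds for $|\nabla\omega|$. Integrating along vertical and horizontal
segments, we find that $\omega$ is H\"older continuous with exponent
$\alpha/2$.\eop

\section{Regularity of Maps with Large Oscillation: Proof of Theorem
\ref{main}}\label{secmain}

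Our barriers are the functions
\[
h_c(\rho)=\int_\rho^1\frac{r^2}{\sqrt{r^2+c}}\,dr,\qquad c\ge0,\quad0<\rho\le1 .
\]
The first of them, $h_0(\rho)=\frac12(1-\rho^2)$, is the bound in
(\ref{firstbound}), and $h_c\to0$ uniformly as $c\to\infty$. The constant $1/6$
enters through the following inequality.

\begin{Lemma}\label{barrier}
For $c\ge0$ and $1/6\le\rho^2\le1$ we have
\[
h_c(\rho)\Big(1-\frac{\rho}{\sqrt{\rho^2+c}}\Big)<\rho^2 .
\]
\end{Lemma}

\pf{Lemma \ref{barrier}} The left-hand side is nonincreasing in $\rho$, so we
may take $\rho^2=1/6$. By Jensen's inequality
\[
h_c(\rho)=\frac12\int_{1/6}^1\sqrt{\frac{\sigma}{\sigma+c}}\,d\sigma
\le\frac5{12}\sqrt{\frac7{7+12c}} .
\]
Write $\sqrt{1+6c}=1+y$ with $y\ge0$. Then $7+12c=5+2(1+y)^2$, and the factor
in parentheses equals $y/(1+y)$. After squaring, it is enough to check that
\[
175y^2<8(1+y)^4+20(1+y)^2=8y^4+32y^3+68y^2+72y+28 .
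\]
This holds because $32y^3+72y\ge96y^2$ and $8y^4+28>29y^2$.\eop

\pf{Theorem \ref{main}} If i) holds, then $U(z)\to u(x_0)$ as $z\to(x_0,0)$,
which gives ii) and iii). For the converse implications it suffices, by
Theorem \ref{eps}, to show that $u$ is continuous near $x_0$. Let $\Psi$ be
the stream function given by Proposition \ref{psi}.

\step{iii) implies i).} The equation is invariant under $O(m)$, so we may
assume that $|(U_1,U_2)|\ge\delta>0$ near $(x_0,0)$. The planar map $(U_1,U_2)$
has the stream function $\Psi_{12}$, which vanishes on $I$. By the case $m=2$
of Lemma \ref{diffineq} and by Lemma \ref{direction}, the direction of
$(U_1,U_2)$ is continuous up to the boundary near $(x_0,0)$. After a rotation
in the first two coordinates we thus have $U_1\ge\delta/2$ near $(x_0,0)$.

The same argument now applies to each pair $(U_1,U_j)$. It shows that
$U_j/U_1$ is continuous up to the boundary near $(x_0,0)$. Hence $u/u_1$
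coincides a.e.\ near $x_0$ with a continuous map $w$ satisfying $|w|\ge1$, and
$u=w/|w|$.

\step{ii) implies i).} We use the notation of Lemma \ref{diffineq} with $V=U$,
and work in a half disc where $\rho^2\ge1/6$. Fix $c\ge0$ and write
$h=h_c(\rho)$, $\kappa=(\rho^2+c)^{-1/2}$ and $f=\psi-h$. Then
$\nabla h=-\rho^2\kappa\nabla\rho$, and by (\ref{polar})
\[
\cL h=-\kappa\rho|\nabla\omega|^2+\kappa^3\rho|\nabla\rho|^2
=-\kappa\rho D-\kappa\rho^{-3}\big(|\nabla\psi|^2-|\nabla h|^2\big)
\]
wherever $\psi>0$. Since $|\nabla\psi|^2-|\nabla h|^2\ge2\nabla h\cdot\nabla f$,
Lemma \ref{diffineq} gives
\[
\cL f\ge\Big(\frac{\rho^2}{\psi}-1+\kappa\rho\Big)D
-\frac{2\kappa^2}{\rho}\,\nabla\rho\cdot\nabla f .
\]
Therefore, at points where $\psi>0$ and
\begin{equation}\label{good}
\psi\,(1-\kappa\rho)\le\rho^2 ,
\end{equation}
we have
\begin{equation}\label{sub}
\Delta f\ge\frac2\rho(1-\kappa^2\rho^2)\,\nabla\rho\cdot\nabla f
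\ge-5|\nabla\rho||\nabla f| .
\end{equation}

Consider the set
\[
J=\Big\{c\ge0:\ \limsup_{z\to(x_0,0)}\big(\psi-h_c(\rho)\big)\le0\Big\}.
\]
It contains $0$ by (\ref{firstbound}). It is closed, since $h_c$ depends
continuously on $c$ in the uniform norm. We claim that it is open in
$[0,\infty)$. Let $c'\in J$. By Lemma \ref{barrier} and compactness there is
$\eta>0$ such that
\[
(h_{c'}(\rho)+\eta)\Big(1-\frac\rho{\sqrt{\rho^2+c}}\Big)\le\rho^2
\qquad\mbox{if }c\ge0,\ |c-c'|\le\eta,\ \tfrac16\le\rho^2\le1 .
\]
In a small half disc we have $\psi\le h_{c'}(\rho)+\eta$, so (\ref{good}) holds
there for all these $c$. The positive part $f_+$ satisfies $0\le f_+\le\psi$,
so it is bounded and has vertical limit zero a.e. By (\ref{sub}), Lemma
\ref{maxprin} applies to $f_+$. It gives $f_+\le Ct^\alpha$, whence $c\in J$.
This proves the claim.

Thus $J=[0,\infty)$. Letting $c\to\infty$ we see that $\psi(z)\to0$ as
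$z\to(x_0,0)$. In a small half disc we then have $\psi\le\rho^2$, and so
$\cL\psi\ge0$ wherever $\psi>0$, by Lemma \ref{diffineq}. By Lemma
\ref{direction}, $\omega=U/|U|$ is continuous up to the boundary near
$(x_0,0)$. Its boundary values equal $u$ a.e.\eop

\pf{Corollary \ref{cor}} For an interval $B$, Jensen's inequality gives
\[
\osc(u,B)^p\le|B|^{\sigma p-1}\int_B\int_B
\frac{|u(x)-u(y)|^p}{|x-y|^{1+\sigma p}}\,dx\,dy .
\]
In case a) the map $u$ is therefore locally of vanishing mean oscillation, and
Theorem \ref{eps} applies. In case b) we have $\liminf U\cdot e\ge\delta$ at
each point of $I$, and iii) of Theorem \ref{main} holds. Finally, the very weak
solution $u(x)={\rm sign}(x)\,e_1$ lies in $W^{\sigma,p}_{loc}$ whenever
$\sigma p<1$, and satisfies $u\cdot e_2=0$.\eop

\section{A Nowhere Continuous Map into $S^2$: Proof of Theorem
\ref{counter}}\label{seccounter}

We identify $\R^3$ with $\C\times\R$ and denote the Riemann sphere by
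$\hat\C$. Let $\Gamma$ be the group generated by
\[
z\mapsto e^{2\pi i/3}z,\qquad z\mapsto\bar z,\qquad z\mapsto1/\bar z .
\]
We let the first two generators act on $\C\times\R$ by the same formulas on the
factor $\C$, and the third act trivially. Equivariance always refers to this
action.

Let $\zeta_j=e^{i\pi j/3}$, with $j$ taken modulo $6$. For real parameters
$b,c$ we set
\[
Q_j=(\zeta_j,1)\ \mbox{ for even }j,\qquad
Q_j=-(b\zeta_j,1)\ \mbox{ for odd }j,
\]
\[
V(z)=(0,c)-\sum_jQ_j\log|z-\zeta_j|,\qquad
R_j=(0,c)-\sum_{l\ne j}Q_l\log|\zeta_j-\zeta_l| .
\]
Since $\sum_jQ_j=0$, the map $V$ is harmonic in
$\hat\C\setminus\{\zeta_0,\dots,\zeta_5\}$ and equivariant. The vector $R_j$ is
its regular part at $\zeta_j$. The balancing condition is that $R_j$ be
parallel to $Q_j$, and by symmetry it is enough to consider $j=0,3$. We have
\[
Q_0=(1,1),\qquad R_0=\big(\tfrac12\log3-b\log2,\ c+\log\tfrac23\big),
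\]
\[
Q_3=(b,-1),\qquad R_3=\big(\tfrac b2\log3-\log2,\ c+\log\tfrac32\big).
\]
These vectors lie in the plane $\R\times\R$. With $a=\frac32\log3-\log2$,
\begin{equation}\label{dets}
\det(R_0,Q_0)=a-c-b\log2,\qquad\det(R_3,Q_3)=\log2-b(a+c).
\end{equation}
Both determinants vanish at
\[
c_0=\sqrt{a^2-(\log2)^2}=0.6566\ldots,\qquad
b_0=\frac{a-c_0}{\log2}=0.4301\ldots
\]
At this point the Jacobian of the two functions (\ref{dets}) with respect to
$(b,c)$ is
\begin{equation}\label{jac}
b_0\log2-(a+c_0)=-2c_0\ne0 .
\end{equation}

\begin{Lemma}\label{nozero}
There is $\delta_0>0$ such that $|V|\ge\delta_0$ everywhere, for all $(b,c)$
close to $(b_0,c_0)$.
\end{Lemma}

\pf{Lemma \ref{nozero}} Near the points $\zeta_j$ we have $|V|\to\infty$,
uniformly in the parameters. By compactness it suffices to show that $V$ has no
zero when $(b,c)=(b_0,c_0)$. Write $V=(W,Z)$. Then
\[
Z(z)=c_0+\log\Big|\frac{z^3+1}{z^3-1}\Big|,\qquad W(z)=G(z)+b_0G(-z),
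\]
where $G(z)=-\sum_{j\ {\rm even}}\zeta_j\log|z-\zeta_j|$.

Suppose that $V(z)=0$. Then $z\neq0,\infty$, and by equivariance we may assume
that ${\rm Re}\,z<0$, $y={\rm Im}\,z\ge0$ and $|z|\le1$. We have
\[
{\rm Im}\,W(z)=\frac{\sqrt3}4\Big[\log\Big(1+\frac{2\sqrt3\,y}{|z-\zeta_2|^2}\Big)
-b_0\log\Big(1+\frac{2\sqrt3\,y}{|z-\zeta_1|^2}\Big)\Big].
\]
This is positive if $y>0$, because $|z-\zeta_2|<|z-\zeta_1|$ and $b_0<1$. So
$z=-x$ with $0<x<1$. The equation $Z(-x)=0$ gives
$x^3=\tanh(c_0/2)\in(0.316,\,0.318)$, and hence $0.68<x<0.683$. On $(-1,1)$ the
function
\[
G(x)=\frac12\log\Big(1+\frac{3x}{(1-x)^2}\Big)
\]
is increasing, with $G(0.68)>1.52$ and $G(-0.683)>-0.643$. Therefore
\[
W(-x)=G(-x)+b_0G(x)>-0.643+0.43\cdot1.52>0 ,
\]
a contradiction.\eop

\begin{Proposition}\label{holes}
There exist a domain $\Sigma\subset\hat\C$ and a nonconstant map
$\cU\in C^1(\overline\Sigma,\R^3)$, harmonic in $\Sigma$, with the following
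properties. The complement of $\Sigma$ consists of six disjoint closed discs,
each invariant under $z\mapsto1/\bar z$. Moreover $\cU(1/\bar z)=\cU(z)$,
$\inf_\Sigma|\cU|>0$, and
\[
|\cU|=1,\qquad\cU\times\partial_\nu\cU=0\qquad\mbox{on }\partial\Sigma .
\]
\end{Proposition}

\pf{Proposition \ref{holes}}
\step{The ansatz.} Let $\beta_j(z)=2(z-\zeta_j)/(z+\zeta_j)$. These conformal
coordinates satisfy
\[
\beta_{j+2}(\zeta_2z)=\beta_j(z),\qquad
\beta_{-j}(\bar z)=\overline{\beta_j(z)},\qquad
\beta_j(1/\bar z)=-\overline{\beta_j(z)} .
\]
The map $V+Q_j\log|\beta_j|-R_j$ is harmonic near $\zeta_j$ and vanishes at
$\zeta_j$. Given a small $\tau>0$ and numbers $\ell_j>0$ depending only on the
parity of $j$, set
\[
\varepsilon_j=e^{-\ell_j/\tau},\qquad w_j=\varepsilon_j/\beta_j,\qquad
\Sigma=\{z\in\hat\C:\ |w_j(z)|<1\mbox{ for all }j\}.
\]
The maps $w_j$ identify $\partial\Sigma$ with six copies of $S^1$, on which
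$\Gamma$ acts by isometries independent of the parameters. Let $g=(g_j)$ be an
equivariant family of maps $g_j\in C^{1,1/2}(S^1,\R^3)$ with mean zero. Let
$\tilde g_j$ be the harmonic extension of $g_j$ to the unit disc, and
$\Lambda g_j$ its radial derivative on $S^1$. The map
\[
\cU=\tau V+\tau^2\sum_j\tilde g_j\circ w_j
\]
is harmonic in $\Sigma$, equivariant, and $C^1$ up to the boundary. Our
unknowns are $(b,c,\ell_0,\ell_3,g)$.

On the $j$-th circle we use the coordinate $w=w_j$, and $\partial_\nu$ denotes
the derivative with respect to $|w|$. Since
$-\log|\beta_j|=\ell_j/\tau+\log|w|$, we have on this circle
\begin{equation}\label{expansion}
\cU=\ell_jQ_j+\tau R_j+\tau^2g_j+E_j,\qquad
\partial_\nu\cU=\tau Q_j+\tau^2\Lambda g_j+E_j' .
\end{equation}
The errors come from $V+Q_j\log|\beta_j|-R_j$ and from the maps
$\tilde g_l(\varepsilon_l/\beta_l)$, $l\ne j$, all evaluated at
$\beta_j=\varepsilon_j/w$. Here $\tilde g_l(0)=0$, and $1/\beta_l$ is a
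holomorphic function of $\beta_j$ near $0$. Hence $E_j$, $E_j'$ and their first
derivatives with respect to the unknowns are $O(\tau^N)$ in $C^{1,1/2}(S^1)$
for every $N$, locally uniformly in the unknowns.

\step{The equations.} Let $Q_j^0$ be the value of $Q_j$ for $b=b_0$, and let
$\langle\cdot\rangle$ denote the mean on $S^1$. On the $j$-th circle define
\[
F_j^1=\langle|\cU|^2\rangle-1,\quad
F_j^2=\tau^{-2}\big(|\cU|^2-\langle|\cU|^2\rangle\big),\quad
F_j^3=\tau^{-2}\,Q_j^0\times(\cU\times\partial_\nu\cU).
\]
We regard $F=(F_j^1,F_j^2,F_j^3)_j$ as an element of the Banach space of
equivariant families with $F_j^1\in\R$, with $F_j^2\in C^{1,1/2}(S^1)$ of mean
zero, and with $F_j^3\in C^{0,1/2}(S^1,(Q_j^0)^\perp)$. By (\ref{expansion}),
$F$ and its differential with respect to the unknowns extend continuously to
$\tau=0$, where
\[
F_j^1=\ell_j^2|Q_j|^2-1,\quad F_j^2=2\ell_jQ_j\cdot g_j,\quad
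F_j^3=Q_j^0\times(R_j\times Q_j+\ell_jQ_j\times\Lambda g_j).
\]
These expressions vanish for $(b,c)=(b_0,c_0)$, $\ell_j=1/|Q_j^0|$, $g=0$.

\step{Invertibility of the differential at this point.} The variations of
$F_j^2$ and of $F_j^3-\langle F_j^3\rangle$ involve only the variation
$\dot g$. They equal
\[
2\ell_jQ_j^0\cdot\dot g_j\qquad\mbox{and}\qquad
-\ell_j|Q_j^0|^2\,\Lambda\dot g_j^\perp ,
\]
where $\dot g_j^\perp$ is the component orthogonal to $Q_j^0$. Since
$\Lambda\colon C^{1,1/2}\to C^{0,1/2}$ is an isomorphism on functions of mean
zero, and commutes with $\Gamma$, this block is invertible.

The means $\langle F_j^3\rangle$ depend only on $(b,c)$. In the target space
they are determined by their values for $j=0,3$, which by equivariance lie in
the lines $(Q_j^0)^\perp\cap(\R\times\R)$. These two values are the
determinants (\ref{dets}) multiplied by fixed nonzero vectors. So this block is
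invertible by (\ref{jac}). Finally $\partial F_j^1/\partial\ell_j\ne0$. The
differential is thus block triangular and invertible.

\step{Conclusion.} By the implicit function theorem, $F=0$ has a solution for
every small $\tau>0$, and this solution tends to the point above as
$\tau\to0$. The equations $F_j^1=F_j^2=0$ say that $|\cU|=1$ on
$\partial\Sigma$. The equation $F_j^3=0$ says that $\cU\times\partial_\nu\cU$
is parallel to $Q_j^0$. This vector is also orthogonal to $\cU$, and
$\cU\cdot Q_j^0>0$ on the $j$-th circle by (\ref{expansion}). Hence it is
zero. Formula (\ref{expansion}) also shows that $\cU$ is not constant. Lastly,
Lemma \ref{nozero} gives $|\cU|\ge\tau\delta_0-C\tau^2>0$ for small $\tau$.\eop

\pf{Theorem \ref{counter}} Let $\Sigma$ and $\cU$ be as in Proposition
\ref{holes}. By the maximum principle $|\cU|<1$ in $\Sigma$. Consider the
closed $1$-form $\cU\wedge*d\cU$, where
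$*d\cU=\partial_x\cU\,dt-\partial_t\cU\,dx$ in a conformal coordinate $x+it$.
It vanishes along $\partial\Sigma$ by the boundary condition. The boundary
circles generate the homology of $\overline\Sigma$, so the form has a primitive
$\Psi_\Sigma\in C^1(\overline\Sigma,\bigwedge_2(\R^3))$. The form also vanishes
along the six arcs $\Sigma\cap\{|z|=1\}$, where the normal derivative of $\cU$
is zero by symmetry. The union of these arcs with $\partial\Sigma$ is
connected. We may therefore normalize $\Psi_\Sigma=0$ on the whole of
$\partial\Sigma$.

Let $\varpi$ be a holomorphic universal covering map from the unit disc onto
$\Sigma$. Let $\Theta$ be a Blaschke product on $\R^2_+$ whose zeros accumulate
at every real point; for example, take the zeros $q_k+i2^{-k}$, where $(q_k)$
enumerates the rationals. Set $\Phi=\varpi\circ\Theta$. A M\"obius
transformation maps $\Sigma$ to a bounded domain, so by Fatou's theorem
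$\Phi(x+it)$ has a limit in $\overline\Sigma$ as $t\to0$, for a.e.\ $x$. If
this limit lies in $\Sigma$, then by the covering property $\Theta(x+it)$
converges to an interior point of the disc. As $\Theta$ is inner, this happens
only on a null set. So the limit lies in $\partial\Sigma$ for a.e.\ $x$.

It follows that the bounded harmonic map $U=\cU\circ\Phi$ is the Poisson
extension of a measurable map $u\colon\R\to S^2$, and $\inf|U|>0$. Since $\Phi$
is holomorphic, $\Psi_\Sigma\circ\Phi$ is a stream function of $U$, and it
vanishes on $\R$. By Proposition \ref{psi}, $u$ is very weak $1/2$-harmonic in
$\R$.

If a representative of $u$ were continuous at some $x_0$, then $|U(z)|$ would
tend to $1$ as $z\to x_0$. But at all the zeros of $\Theta$, which accumulate
at $x_0$, we have $|U|=|\cU(\varpi(0))|<1$.\eop

\end{document}
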